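\documentclass[11pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Xtau}{X^{(\tau)}}
\newcommand{\indic}[1]{{\bf 1}_{\{#1\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{The contour of splitting trees via Mecke's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a splitting tree, the birth dates and lifespans of the daughters of each individual form a Poisson measure along her lifetime, and the birth rate may be infinite. Lambert proved that the contour of such a tree, truncated at level $\tau$, is a L\'evy process reflected below $\tau$ and killed at $0$.

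We give a short proof of this theorem for every lifespan measure. Erasing an individual and her descendants does not change what the exploration has seen before reaching her. One application of Mecke's formula then shows that the lifespans, placed at the times when they are discovered, form a Poisson measure. The L\'evy process is built from this measure, and the contour coincides with its reflection path by path.
\end{abstract}
\medskip
\textit{Running head.} Splitting trees and Mecke's formula.

\section{Introduction}

A splitting tree \cite{GK,L10} describes a population whose members live during intervals of the half-line and beget, one at a time, daughters who go on to reproduce independently by the same rule. The rule is given by a measure $\Lambda$ on $(0,\infty]$, the \emph{lifespan measure}, such that $\int(1\wedge r)\,\Lambda(dr)<\infty$. Along the lifetime of a mother, the pairs (birth date, lifespan) of her daughters are Poisson with intensity $\Leb\otimes\Lambda$. If $\Lambda$ is infinite, births are dense in every lifetime. Following \cite{L10}, we refer to dates in the population as \emph{levels}, and keep the word \emph{time} for the index of processes.

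The \emph{jumping chronological contour process}, or JCCP, runs down each lifetime at unit speed. When it meets the birth of a daughter it jumps to her death level, and it comes back to the mother once the daughter's subtree is exhausted. The main theorem of Lambert \cite[Theorem 4.3]{L10} says that the JCCP of the tree truncated at level $\tau$ is a L\'evy process with drift $-1$ and L\'evy measure $\Lambda$, reflected below $\tau$ and killed at $0$. It also identifies the JCCP of the whole tree on the event of extinction. Our purpose is to give a simpler proof of both statements (Theorem \ref{thm : main} below).\\

When $\Lambda$ is finite, births are met one after the other and one can argue by lack of memory. Ba, Pardoux and Sow \cite{BPS} write out such an argument for exponential lifespans; see also \cite{GK} and the queue of Le Gall and Le Jan \cite{LGLJ}. When $\Lambda$ is infinite there is no next birth, and the proofs known to us go through the Markov property of the contour. In \cite{L10}, the unexplored part of the tree is shown to be a splitting tree again, given the past. The contour is next shown to be Feller, then spatially homogeneous by comparing different truncations, and finally its L\'evy measure is identified. Lambert and Uribe Bravo \cite{LUB}, whose setting includes trees of infinite variation, also establish the Markov property and spatial homogeneity. Cloez and Henry \cite{CH} obtain the Feller property and the generator for time-inhomogeneous trees.

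The proof below has none of these steps, and does not approximate $\Lambda$ by finite measures. It never describes the unexplored part of the tree. It uses the following observation instead: \emph{the time at which an individual is reached, and everything seen before that time, can be read from the tree in which she and her descendants have been erased.} Mecke's formula applies precisely to sums of quantities of this kind. It turns the sum over individuals into an integral along the tree, which is an integral in time because the exploration has unit speed. A short computation of a Laplace functional then shows that the pairs (time of first visit, lifespan) are Poisson with intensity $\Leb\otimes\Lambda$. The drift, the L\'evy measure and the independence of increments are all obtained at once.

The tools are classical. Mecke's formula is from \cite{M}, and its use as a compensation formula on an ordered space is a known device (compare \cite{LP11}). The exponential weight in the proof of Proposition \ref{prop : poisson} is the one used for Watanabe's characterization of Poisson processes \cite{W,Br}. Proposition \ref{prop : exploration} and Lemma \ref{lem : length} are due to Lambert \cite[Theorems 3.1, 3.3 and 4.1]{L10}. We reprove them by condensed versions of his arguments, so that no result of \cite{L10} is assumed. What we believe to be new is the derivation of the theorem from the erasure of one individual.\\

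Section 2 codes the points of a tree by words, so that the order of exploration becomes lexicographic, and collects what we need on Poisson measures and L\'evy processes. Section 3 is deterministic and defines the JCCP. Splitting trees appear in Section 4, where the theorem is proved. A reader familiar with \cite{L10} may go directly to Lemma \ref{lem : erasure}, Lemma \ref{lem : mecke} and Proposition \ref{prop : poisson}.

\section{Preliminaries on trees and stochastic processes}

\subsection{Chronological trees}

A \emph{word} is a finite or infinite increasing sequence $x=(x_1,x_2,\ldots)$ of nonnegative reals. We write $|x|$ for its length, $x|k$ for its prefix of length $k$, and $v\sigma$ for the finite word $v$ followed by the letter $\sigma$. We put $x_0=0$.

\paragraph{Definition.}
We name an individual by the birth levels met along her lineage. Thus a \emph{chronological tree} is given by a countable set of finite words, the \emph{individuals}, which contains the empty word $\emptyset$, the \emph{ancestor}, together with \emph{lifespans} $\zeta(v)\in(0,\infty]$. The individual $v$ has generation $|v|$, birth level $\alpha(v):=v_{|v|}$ and death level $\omega(v):=\alpha(v)+\zeta(v)$. We require that if $v\sigma$ is an individual, then so is $v$, and $\alpha(v)<\sigma<\omega(v)$. In that case $v\sigma$ is a \emph{daughter} of $v$.

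The \emph{lifetime} of $v$ is the set of words $v\sigma$ with $\alpha(v)<\sigma\le\omega(v)$. The set $\TT$ of \emph{points} of the tree is the union of all lifetimes and of the \emph{root} $\rho:=(0)$. Note that a word $v\neq\emptyset$ naming an individual is also a point of her mother's lifetime, namely her birth point. The \emph{closure} $\overline{\TT}$ is obtained by adding the bounded infinite words all of whose finite prefixes are individuals. The \emph{level} of $x\in\overline{\TT}$ is $h(x):=\sup_k x_k$.

\paragraph{Linear order.}
We write $x\le y$ if $y$ is a prefix of $x$, or if $x$ has the larger letter at the first place where the two words differ. This is the reverse of the lexicographic order, so it is total.

\paragraph{Lebesgue measure and truncation.}
Each lifetime carries the Lebesgue measure of its last letter, and $\lambda$ is the sum of these measures. The \emph{length} of the tree is $\lambda(\TT)=\sum_v\zeta(v)$. The \emph{truncation} $C_\tau(\TT)$ is the tree made of the points of level at most $\tau$. Its individuals are those with $\alpha(v)<\tau$, and their death levels are $\omega(v)\wedge\tau$.

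\begin{rem}
These are the objects of \cite{L10} in other coordinates. The point written there as $(u,\sigma)$, with $u$ an Ulam--Harris label, is our word $(\alpha(u|1),\ldots,\alpha(u),\sigma)$, and the limit leaves are our infinite words. Levels, order and measure are the same. For measurability we regard a tree as the counting measure of the pairs $(v,\zeta(v))$.
\end{rem}

\subsection{Poisson measures}

Let $\Pi=\sum_i\delta_{z_i}$ be a Poisson measure with $\sigma$-finite intensity $m$. Its law is characterized by the Laplace functional
$$
\EE\, e^{-\int f\,d\Pi}=e^{-\int(1-e^{-f})\,dm},\qquad f\ge0,
$$
and \emph{Mecke's formula} states that for every measurable $H\ge0$,
\begin{equation}
\label{eqn : mecke}
\EE\sum_i H(z_i,\Pi-\delta_{z_i})=\EE\int H(z,\Pi)\,m(dz).
\end{equation}
See \cite[Chapters 3--5]{LP} for these facts and for the superposition and marking theorems.

\subsection{Spectrally positive L\'evy processes}

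Let $\Pi$ be Poisson on $[0,\infty)\times(0,\infty]$ with intensity $\Leb\otimes\Lambda$. We denote by $P_y$ the law of
$$
Y_t=y-t+\int_{(0,t]\times(0,\infty]}r\,\Pi(ds,dr),\qquad t\ge0.
$$
After an infinite jump, $Y$ stays at $+\infty$. Its Laplace exponent is $\psi(q)=q-F(q)$, where $F(q):=\int(1-e^{-qr})\,\Lambda(dr)$. Let $T_a$ be the hitting time of $a$, and $T_a^+:=\inf\{t\ge0:Y_t>a\}$.

Besides the strong Markov property, we use three standard facts \cite[Chapters III and VII]{B}. The process $Y$ leaves any bounded interval in finite time. It satisfies $(Y_t-Y_0)/t\to-1$ a.s.\ as $t\downarrow0$. For $y>0$, $P_y(T_0<\infty)=e^{-\eta y}>0$, where $\eta$ is the largest root of $\psi$. The next lemma is also well known.

\begin{lem}
\label{lem : passage}
Let $0<y\le\tau$ and $R:=\inf\{t>0:Y_t\ge\tau\}$. Then $0<R=T_\tau^+$, $P_y$-a.s.
\end{lem}

\paragraph{Proof.}
Since $Y_t<y$ for all small $t>0$, we have $R>0$, and $T_z\to0$ as $z\uparrow y$. Under $P_0$, the monotone map $a\mapsto T_a^+$ equals $\inf\{t>0:Y_t\ge a\}$ at each of its continuity points $a>0$. By Fubini's theorem and translation, $P_z(R=T_\tau^+)=1$ for almost every $z<\tau$. For such a $z<y$, the strong Markov property at $T_z$ gives $P_y(R=T_\tau^+)\ge P_y(T_z<R)$, which tends to $1$ as $z\uparrow y$.\hfill$\Box$

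\section{The exploration process}

In this section $\TT$ is a deterministic tree of finite length $\ell$.

\subsection{Definition}

For $x\in\overline{\TT}$ and for an individual $v$, set
$$
\varphi(x):=\lambda(\{y\in\TT:y\le x\}),\qquad v^*:=v\,\omega(v),\qquad S(v):=\varphi(v^*).
$$
So $v^*$ is the death point of $v$, and $S(v)$ is the time of the first visit to her lifetime. The \emph{subtree} of $v$ is the union of the lifetimes of $v$ and her descendants. We call $L(v)$ its length. For $v\ne\emptyset$, the definition of the order shows that
\begin{equation}
\label{eqn : subtree}
\mbox{the subtree of $v$ is }\ \{x\in\TT: v^*\le x<v\}.
\end{equation}

\begin{prop}
\label{prop : exploration}
The map $\varphi$ is an increasing bijection from $\overline{\TT}$ onto $[0,\ell]$ which sends $\lambda$ to Lebesgue measure, and
\begin{equation}
\label{eqn : level}
h(x)=-\varphi(x)+\sum_{v:\,S(v)\le\varphi(x)}\zeta(v),\qquad x\in\overline{\TT}.
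\end{equation}
\end{prop}

\paragraph{Proof.}
Let $x<y$, and let $v=x|k$ be their longest common prefix. Put $b=y_{k+1}$, or $b=y_k$ if $y=v$. Then $b<x_{k+1}$, and the points $v\sigma$ with $b<\sigma<x_{k+1}$ lie between $x$ and $y$. Hence $\varphi$ is strictly increasing.

Next let $I(v):=[S(v),S(v)+L(v))$. For $\alpha(v)<\sigma\le\omega(v)$,
$$
\varphi(v\sigma)=S(v)+\omega(v)-\sigma+\sum_{w\ \mathrm{daughter\ of}\ v,\ \alpha(w)\ge\sigma}L(w).
$$
As $\sigma$ decreases, this sweeps $I(v)$, and by \eqref{eqn : subtree} it skips exactly the intervals $I(w)$ of the daughters. So a time $t\in[0,\ell)=I(\emptyset)$ either belongs to $\varphi(\TT)$, or lies in $I(x|n)$ for all $n$, for some infinite word $x$. In the second case the letters of $x$ are at most $\ell$, so $x\in\overline{\TT}$, and $|t-\varphi(x)|\le L(x|n)\to0$ because $\sum_v\zeta(v)<\infty$. Since $\varphi(\rho)=\ell$, the map is onto. The set $\{\varphi\le t\}=\{y:y\le\varphi^{-1}(t)\}$ then has measure $t$.

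Finally, the right-hand side of \eqref{eqn : level} is the length lying after $x$ in the lifetimes of those $v$ with $v^*\le x$. If $v$ is not a proper prefix of $x$, her lifetime lies entirely on one side of $x$ and contributes nothing. A proper prefix $x|k$ contributes $x_{k+1}-x_k$. These increments add up to $h(x)$.\hfill$\Box$

\begin{dfn}
The \emph{exploration process} of $\TT$ is $\varphi^{-1}$, and its \emph{JCCP} is $X:=h\circ\varphi^{-1}$.
\end{dfn}

By Proposition \ref{prop : exploration},
\begin{equation}
\label{eqn : jccp}
X_t=\zeta(\emptyset)-t+\sum_{v\ne\emptyset:\,S(v)\le t}\zeta(v),\qquad 0\le t\le\ell.
\end{equation}
In particular $X$ is c\`adl\`ag and bounded by $\ell$. The times $S(v)$, $v\neq\emptyset$, are distinct and lie in $(0,\ell)$, and $X_{S(v)}=\omega(v)$. Only the root has level $0$, so $X$ vanishes at time $\ell$ and not before.

\subsection{Erasing an individual}

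For $v\ne\emptyset$, let $\TT^v$ be the tree obtained by removing $v$ and her descendants. The word $v$ remains a point of $\TT^v$. We write $\varphi^v$ and $S^v$ for the maps associated with this tree.

\begin{lem}
\label{lem : erasure}
We have $\varphi^v(v)=S(v)$. The individuals first visited strictly before this time are the same in $\TT$ and in $\TT^v$, and $S^v(w)=S(w)$ for each of them.
\end{lem}

\paragraph{Proof.}
By \eqref{eqn : subtree}, the points of $\TT^v$ strictly before $v$ are the points of $\TT$ strictly before $v^*$. This set has length $\varphi^v(v)=S(v)$, and $\varphi^v=\varphi$ on it. In either tree, $w$ is first visited strictly before that time if and only if $w^*$ belongs to this set.\hfill$\Box$

\section{Splitting trees}

\subsection{Definition}

For $\chi\in(0,\infty]$, the law $\PP_\chi$ of the \emph{splitting tree} is defined one generation at a time. The ancestor has lifespan $\chi$. Given generations $0,\ldots,n$ and their lifespans, each $v$ of generation $n$ receives an independent Poisson measure on $(\alpha(v),\omega(v))\times(0,\infty]$ with intensity $\Leb\otimes\Lambda$. An atom $(\sigma,r)$ of this measure is a daughter $v\sigma$ with lifespan $r$.

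\begin{lem}
\label{lem : mecke}
For every measurable $H\ge0$,
\begin{equation}
\label{eqn : tree mecke}
\EE_\chi\sum_{v\ne\emptyset}H(v,\zeta(v),\TT^v)=\EE_\chi\int_{\TT}\lambda(dx)\int\Lambda(dr)\,H(x,r,\TT).
\end{equation}
\end{lem}

\paragraph{Proof.}
Condition on generations $0,\ldots,n$ and their lifespans. Mark each individual of generation $n+1$ with her lifespan and with the tree that she founds, in which levels are counted from her birth. By superposition and marking, we get a Poisson measure with intensity $\lambda(dx)\,\Lambda(dr)\,\PP_r(d\TT')$, where $x$ ranges over the lifetimes of generation $n$. This measure and the conditioned data determine $\TT$, and removing the atom at $v$ changes $\TT$ into $\TT^v$. So \eqref{eqn : mecke} gives \eqref{eqn : tree mecke} with the sum restricted to $|v|=n+1$ and the integral to the lifetimes of generation $n$. Now sum over $n$.\hfill$\Box$

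\begin{lem}
\label{lem : length}
For every $\tau\in(0,\infty)$, $\EE_\chi\,\lambda(C_\tau(\TT))<\infty$.
\end{lem}

\paragraph{Proof.}
By dominated convergence $F(q)/q\to0$ as $q\to\infty$, so we can fix $q>0$ with $F(q)<q$. Let
$$
m_n:=\EE_\chi\sum_{|v|=n}\int_{\alpha(v)}^{\omega(v)}e^{-q\sigma}\,d\sigma
=\EE_\chi\sum_{|v|=n}e^{-q\alpha(v)}\,\frac{1-e^{-q\zeta(v)}}{q}.
$$
Then $m_0\le1/q$, and $m_{n+1}=m_nF(q)/q$ by \eqref{eqn : tree mecke}. The expected length of $C_\tau(\TT)$ is at most $e^{q\tau}\sum_nm_n<\infty$.\hfill$\Box$\\

Thus $C_\tau(\TT)$ a.s.\ has a JCCP, which we call $\Xtau$. On the event of \emph{extinction} $\Ext:=\{\lambda(\TT)<\infty\}$, the whole tree has a JCCP, which we call $X$.

\subsection{Lifespans in order of discovery}

Fix $\tau\in(0,\infty)$. From now on $\ell$, $\varphi$ and $S$ refer to $C_\tau(\TT)$, whereas $\zeta$ and $\omega$ keep their untruncated values. Define
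$$
N:=\sum_{v\ne\emptyset:\ \alpha(v)<\tau}\delta_{(S(v),\,\zeta(v))}.
$$
This measure stops at time $\ell$. To continue it, take a Poisson measure $N'$ on $[0,\infty)\times(0,\infty]$ with intensity $\Leb\otimes\Lambda$, independent of $\TT$, and let $\Pi$ be the sum of $N$ and of the restriction of $N'$ to times $t>\ell$. The following proposition is the heart of the proof.

\begin{prop}
\label{prop : poisson}
Under $\PP_\chi$, $\Pi$ is a Poisson measure with intensity $\Leb\otimes\Lambda$.
\end{prop}

\paragraph{Proof.}
Let $f\ge0$ be measurable and vanish outside $[0,c]\times[1/c,\infty]$ for some $c>0$. Set
$$
g(t):=\int(1-e^{-f(t,r)})\,\Lambda(dr),\qquad
M_t:=\exp\Big(\int_0^tg(s)\,ds-\int_{[0,t)\times(0,\infty]}f\,dN\Big).
$$
The function $g$ is bounded with compact support, so $M$ is bounded by a constant. By \eqref{eqn : tree mecke}, the mean number of atoms of $N$ with lifespan at least $1/c$ is $\Lambda([1/c,\infty])\,\EE_\chi(\ell)<\infty$. So $M$ has finitely many jumps. It is left-continuous, and the times $S(v)$ are distinct and smaller than $\ell$. Hence
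\begin{equation}
\label{eqn : increments}
M_\ell-1=\int_0^\ell M_t\,g(t)\,dt-\sum_{v\ne\emptyset:\ \alpha(v)<\tau}M_{S(v)}\big(1-e^{-f(S(v),\zeta(v))}\big).
\end{equation}
Apply \eqref{eqn : tree mecke} to
$$
H(x,r,\TT):=\indic{h(x)<\tau}\,M_{\varphi(x)}\big(1-e^{-f(\varphi(x),r)}\big),
$$
where $M$ and $\varphi$ are computed from the tree in the third argument. By Lemma \ref{lem : erasure} applied to $C_\tau(\TT)$, the term of index $v$ in \eqref{eqn : increments} is exactly $H(v,\zeta(v),\TT^v)$. On the other side, $\varphi$ sends $\lambda$ to Lebesgue measure, so
$$
\int_\TT\lambda(dx)\int\Lambda(dr)\,H(x,r,\TT)=\int_0^\ell M_t\,g(t)\,dt.
$$
The two terms on the right of \eqref{eqn : increments} therefore have the same finite mean, and $\EE_\chi(M_\ell)=1$. Integrating out $N'$ first, we obtain
$$
\EE_\chi\,e^{-\int f\,d\Pi}
=\EE_\chi\,e^{-\int f\,dN-\int_\ell^\infty g(t)\,dt}
=\EE_\chi(M_\ell)\,e^{-\int_0^\infty g(t)\,dt}
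=e^{-\int_0^\infty g(t)\,dt}.
$$
By monotone convergence this extends to all $f\ge0$, and it is the required Laplace functional.\hfill$\Box$

\subsection{Law of the JCCP of a splitting tree}

Let $t_0:=0$. As long as $t_i<\ell$, define
$$
t_{i+1}:=\inf\{t>t_i:\Xtau_t\in\{0,\tau\}\},\qquad
e_i:=(\Xtau_{t_i+t};\ 0\le t<t_{i+1}-t_i).
$$

\begin{thm}[Lambert \cite{L10}]
\label{thm : main}
Let $\Lambda$ be any measure on $(0,\infty]$ with $\int(1\wedge r)\,\Lambda(dr)<\infty$.

(i) Let $\chi\in(0,\infty]$ and $\tau\in(0,\infty)$. Under $\PP_\chi$, the paths $e_0,e_1,\ldots$ are distributed as independent copies of $Y$ killed at $T_0\wedge T_\tau^+$. The first copy starts from $\chi\wedge\tau$ and the others from $\tau$, and the sequence ends with the first copy for which $T_0<T_\tau^+$. That is, $\Xtau$ is distributed as $Y$ started from $\chi\wedge\tau$, reflected below $\tau$ and killed when it hits $0$.

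(ii) Let $\chi\in(0,\infty)$. The law of $(X_t;\,t<\lambda(\TT))$ under $\PP_\chi(\,\cdot\mid\Ext)$ is that of $(Y_t;\,t<T_0)$ under $P_\chi(\,\cdot\mid T_0<\infty)$.
\end{thm}

\paragraph{Proof.}
(i) We build the copies of $Y$ from $\Pi$. Let $y_0:=\chi\wedge\tau$ and $y_i:=\tau$ for $i\ge1$. Starting from $U_0:=0$, set
$$
Y^i_t:=y_i-t+\int_{(U_i,U_i+t]\times(0,\infty]}r\,\Pi(ds,dr),\qquad
U_{i+1}:=U_i+\inf\{t>0:Y^i_t\notin(0,\tau)\}.
$$
By Proposition \ref{prop : poisson}, the strong Markov property of $\Pi$ and Lemma \ref{lem : passage}, the paths $Y^i$ stopped at $U_{i+1}-U_i$ are independent copies of $Y$, started from $y_i$ and stopped at $T_0\wedge T_\tau^+$. Their durations are positive and finite, and i.i.d.\ for $i\ge1$, so $U_i\to\infty$. It remains to compare them with the $e_i$.

Suppose that $t_i=U_i<\ell$ and $\Xtau_{t_i}=y_i$, which holds for $i=0$. Truncation shortens the lifespan of $v$ by $(\omega(v)-\tau)^+$. So \eqref{eqn : jccp}, applied to $C_\tau(\TT)$, gives
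\begin{equation}
\label{eqn : compare}
Y^i_t=\Xtau_{t_i+t}+\sum_{v:\ t_i<S(v)\le t_i+t}(\omega(v)-\tau)^+,\qquad 0\le t\le\ell-t_i.
\end{equation}
For small $t>0$ we get $0<\Xtau_{t_i+t}\le Y^i_t<\tau$, whence $t_i<t_{i+1}\le\ell$. A nonzero term in \eqref{eqn : compare} forces $\Xtau_{S(v)}=\tau$, so there is none with $S(v)<t_{i+1}$. Thus $Y^i$ coincides with $e_i$ on $[0,t_{i+1}-t_i)$, and stays in $(0,\tau)$ on the interior of this interval. By right-continuity, there are two cases at time $t_{i+1}$.
\begin{itemize}
\item If $\Xtau_{t_{i+1}}=\tau$, then $t_{i+1}<\ell$ and $Y^i_{t_{i+1}-t_i}\ge\tau$.
\item If $\Xtau_{t_{i+1}}=0$, then $t_{i+1}=\ell$, the sum in \eqref{eqn : compare} is still zero, and $Y^i_{t_{i+1}-t_i}=0$.
\end{itemize}
In both cases $t_{i+1}=U_{i+1}$. The induction continues if $Y^i$ exits at the top, and the contour ends if it exits at $0$. The latter eventually happens because $U_i\to\infty$. This proves (i).\\

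(ii) For an integer $\tau>\chi$, let $A_\tau$ be the event that $\Xtau$ never takes the value $\tau$, that is, $e_0$ ends at $0$. On $A_\tau$ the tree has no point at level $\tau$, hence none above, so $\Ext$ occurs and $X=\Xtau$. Conversely, on $\Ext$ all levels are at most $\lambda(\TT)$, so $A_\tau$ occurs for all large $\tau$. For a bounded measurable functional $\Phi$, part (i) gives
$$
\EE_\chi\big(\Phi(X_t;\,t<\lambda(\TT)),\,A_\tau\big)=E_\chi\big(\Phi(Y_t;\,t<T_0),\,T_0<T_\tau^+\big).
$$
As $\tau\to\infty$, the two events increase to $\Ext$ and to $\{T_0<\infty\}$. Taking $\Phi=1$ shows that $\PP_\chi(\Ext)=P_\chi(T_0<\infty)=e^{-\eta\chi}>0$. Dividing by this probability gives (ii).\hfill$\Box$

\begin{rem}
As in \cite{L10}, reflection means that $Y$ restarts from $\tau$ whenever it passes above $\tau$, including by an infinite jump. If $\Lambda(\{\infty\})=0$, this is the usual process $Y_t-\sup_{s\le t}(Y_s-\tau)^+$. The proof of (ii) also shows that $\Ext$ is a.s.\ the event that nobody is alive at large levels.
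\end{rem}

\end{document}
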